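\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\E}{{\cal E}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}

\begin{document}
\title{The determinant of the discrete Laplacian,\\ one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kenyon's asymptotic expansion for the determinant
of the discrete Laplacian on a rectilinear polygon, through the constant
term and with the Dirichlet energy in the form he stated. The proof
compares a lattice polygon with the one obtained by inserting a single
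column of squares far from the corners. Separation of variables in a strip
gives the ratio of the two determinants, and the Dirichlet principle gives
the change in energy. No heat kernels, zeta functions or dimer
correlations are used, and the case of a rectangle is not needed as input.
\end{abstract}

\section{Introduction}
Two classical counting problems on the square lattice lead to the
determinant of the Laplacian. By Kirchhoff's theorem it counts spanning
trees, and by a bijection of Temperley \cite{Temp,KPW} it counts the domino
tilings of certain regions, called Temperleyan polyominoes
(section \ref{polys}). Kenyon \cite{Ken} found its asymptotic expansion
when the region approximates a rectilinear polygon $U$. Our purpose is to
give an elementary proof of his theorem.

The shape of $U$ enters through one harmonic function. Fix a
{\bf base point} $b\in\p U$. Let $h$ be the bounded harmonic function on
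$U$ whose value at a boundary point is $2/\pi$ times the angle through
which the tangent has turned, going counterclockwise from $b$ to that
point. (This is the limiting average height function of \cite{Ken}.) Let
$U_\delta$ be $U$ with the discs of radius $\delta$ about $b$ and the
corners removed, and put $E_\delta(U,b)=\int_{U_\delta}|\nabla h|^2$.

\begin{thm}\label{main}
Let $U$ be a rectilinear polygon with $V$ corners and $b$ a convex corner.
Let $P_\eps$ be Temperleyan polyominoes of mesh $\eps$ approximating $U$,
with base square at a convex corner, area $A_\eps$ and perimeter
$\mathrm{Perim}_\eps$. As $\eps\to0$, the logarithm of the number of domino
tilings of $P_\eps$ is
\begin{equation}\label{mainform}
\frac{c_0A_\eps}{\eps^2}+\frac{c_1\mathrm{Perim}_\eps}{\eps}
-\frac\pi{48}E_\eps(U,b)+c_4+\kappa(V-4)+o(1).
\end{equation}
Here $c_0=\frac G\pi$, $c_1=\frac G{2\pi}+\frac14\log(\sqrt2-1)$, $G$ is
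Catalan's constant, and $c_4,\kappa$ are absolute constants. Moreover
$E_\eps(U,b)=c_2\log\frac1\eps+\E(U)+o(1)$ for a number $\E(U)$, where
\begin{equation}\label{c2}
\frac\pi{48}c_2=\frac12+\frac{V-4}{36}.
\end{equation}
\end{thm}

\begin{cor}\label{trees}
Let $H_\eps$ be the subgraph of $\eps\Z^2$ induced by the vertices in $U$.
Suppose it has $N_\eps$ vertices, and $B_\eps$ edges on its outer face. For
absolute constants $c_4',\kappa'$, the logarithm of its number of spanning
trees is
$$\frac{4G}\pi N_\eps+\frac{\log(\sqrt2-1)}2B_\eps-\frac\pi{48}E_\eps(U,b)
+c_4'+\kappa'(V-4)+o(1).$$
\end{cor}

\noindent{\bf Remarks}\smallskip

\noindent{\bf 1.} These are Theorem 1 and Corollary 2 of \cite{Ken}, where
$\E(U)$ is written $c_3(U)$. In place of $\kappa(V-4)$, that paper has
$-\frac{V-4}{36}ERR(\eps)\log\frac1\eps$ with an unknown function
$ERR(\eps)=o(1)$. So (\ref{mainform}) is slightly stronger: one can take
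$ERR(\eps)=-36\kappa/\log\frac1\eps$. That the corners contribute a
constant in this way was shown in \cite{IK,Green}.\smallskip

\noindent{\bf 2.} The base square and base point may be put elsewhere on
the boundary. Moving the base square does not affect the number of tilings
or the area, and adds $0$, $2\eps$ or $4\eps$ to the perimeter. Moving $b$
to a point of interior angle $\alpha\pi$ adds
$-\frac{16}\pi\log(2\alpha)+o(1)$ to the energy (Lemma \ref{SC}). Only
$c_4$ changes, by an amount independent of $U$.\smallskip

\noindent{\bf 3.} We do not treat the application to loop-erased random
walk given in \cite{Ken}.
\medskip

Kenyon cuts the polygon into rectangles, one domino at a time. His proof
uses the scaling limit of the inverse Kasteleyn matrix, a theorem of Kesten
on harmonic functions at the tip of a slit, a separate study of each way a
cut can begin or end, and the expansion for rectangles due to Duplantier
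and David \cite{DD}. Finski \cite{Fin}, Izyurov and Khristoforov \cite{IK}
and Greenblatt \cite{Green} later found spectral proofs, which apply to
much more general domains. The last two rest on heat kernel estimates and
strong approximation of random walk by Brownian motion. All three express
the constant term by the $\zeta$-regularized determinant of the continuous
Laplacian. To reach the Dirichlet energy from there one must also evaluate
that determinant for a polygon. This is the formula of Aurell and
Salomonson \cite{AS}, recently proved by Kalvin \cite{Kal}; see also
\cite{KKpoly}.

The proof below stretches the polygon along a segment that avoids the
corners. Near such a segment the polygon is a strip, so everything can be
computed in a sine basis. We find that the error in (\ref{mainform}) is
almost unchanged by stretching, and almost additive when a long stretched
part is cut. These two facts force it to be an affine function of $V$.
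Near a corner we need only a crude estimate for a continuous harmonic
function.

Several ingredients are borrowed. From \cite{Ken} we take the plan of
matching increments of the determinant with increments of the energy by
way of a Schwarzian derivative. The increment we compute is what physicists
call the flux of the stress tensor \cite{CP}; lattice versions of this
tensor are studied in \cite{CGS,DS}. For $\zeta$-determinants, variational
formulas by contour integrals of a Schwarzian are due to Kokotov and
Korotkin \cite{KK}, and for polygons to Kokotov and Korikov \cite{KKpoly}.
The Euler--Maclaurin step is the classical one \cite{DD}, and gives the
Casimir term of \cite{BCN}. Gluing determinants by Schur complements is
also standard \cite{RV}, and the L-shape serves as a model corner in
\cite{Fin}. What we add is the stretching and cutting argument, carried
out directly on the lattice.

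Section \ref{defs} fixes notation. In section \ref{stretch} we state one
lemma about determinants and one about energies, and deduce
Theorem \ref{main}. They are proved in sections \ref{detsect} and
\ref{ensect}. The appendix contains a finite-difference estimate.

\section{Definitions and Background}\label{defs}
\subsection{Polygons and polyominoes}\label{polys}
A {\bf polygon} is the interior of a simple closed curve made of finitely
many horizontal and vertical sides. If it has $V$ corners then $(V+4)/2$
are convex and $(V-4)/2$ are concave. Polygons {\bf converge} if they have
the same number of corners and these converge, in cyclic order.

A {\bf lattice polygon} $\Om$ has its corners in $\Z^2$. We write $|\Om|$
for its area and $|\p\Om|$ for its perimeter. Let
$\Delta u(z)=4u(z)-\sum_{z'\sim z}u(z')$ be the Laplacian of $\Z^2$. Let
$\Delta_\Om$ be its restriction to the lattice points inside $\Om$, with
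zero boundary values, and put
$$Z(\Om)=\det\Delta_\Om,\qquad g_\Om=\Delta_\Om^{-1}.$$
Let $H(\Om)$ be the graph whose vertices are the unit squares of $\Om$,
adjacent when they share a side. Its bounded faces are the lattice points
inside $\Om$. By planar duality and Kirchhoff's theorem, $H(\Om)$ has
$Z(\Om)$ spanning trees.

Let $H$ be the part of the grid $2\eps\Z^2$ in a closed polygon with
corners on that grid. Center a square of side $\eps$ at each vertex, edge
and bounded face of $H$. Then delete the square of one boundary vertex, the
{\bf base square}. The result $P$ is a {\bf Temperleyan polyomino}.
Temperley's theorem \cite{Temp,KPW} says that the domino tilings of $P$ are
in bijection with the spanning trees of $H$. Polyominoes $P_\eps$
{\bf approximate} $U$ if, with their base squares restored, they converge
to $U$.

\subsection{Necks}
A {\bf neck} of a lattice polygon $\Om$ is an open rectangle $Q\subset\Om$
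with two opposite sides in $\p\Om$. After a rotation and translation we
write
$$Q=(-\ell,\ell)\times(0,L),$$
with the top and bottom in $\p\Om$. We always take $2\ell$ odd and
$L\ge2$, so that in these coordinates the lattice is
$(\Z+\frac12)\times\Z$. The segment $\{0\}\times(0,L)$ divides $\Om$ into a
{\bf left part} and a {\bf right part}. We use two operations.
\begin{itemize}
\item {\bf Stretching.} Move the two parts one unit apart and fill the gap
with a column of $L$ squares. Call the result $\Om^+$.
\item {\bf Cutting.} Suppose $\overline Q$ contains no corner of $\Om$. Let
$\Om'$ be the union of $Q$ with the left part, and $\Om''$ its union with
the right part. Their numbers of corners satisfy $V'+V''=V+4$.
\end{itemize}
Given $\eta>0$, call $\Om$ {\bf regular at scale $n$} if its diameter is at
most $n/\eta$ and disjoint sides are at distance at least $\eta n$. Then
$V$ is bounded in terms of $\eta$, and $\Om^+$ is again a polygon if $n$ is
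large.

\subsection{Dirichlet energy}
\begin{lemma}\label{SC}
If $U$ has interior angle $\alpha\pi$ at $b$, then as $\delta\to0$
$$E_\delta(U,b)=c_2\log\frac1\delta+\E(U)-\frac{16}\pi\log(2\alpha)+o(1),$$
with $c_2$ as in (\ref{c2}) and $\E(U)$ independent of $b$. The function
$\E$ is continuous in $U$, and $\E(sU)=\E(U)+c_2\log s$.
\end{lemma}

\begin{proof}
Let $p_0=b,p_1,p_2,\dots$ be the base point and the corners. Let
$\alpha_j\pi$ be the angle at $p_j$, and $\tau_j=2(1-\alpha_j)$. Then $h$
jumps at $p_j$ by $q_j=\tau_j$, except that $q_0=\tau_0-4$. Take a
conformal map $f$ from the upper half-plane to $U$ with $p_j=f(x_j)$ and
all $x_j$ finite. By the Schwarz--Christoffel formula,
$f'(\zeta)=C\prod(\zeta-x_j)^{\alpha_j-1}$. So the $\delta$-disc at $p_j$
pulls back to an approximate half-disc, of radius $\delta_j(1+o(1))$, where
$$\alpha_j\log\frac1{\delta_j}=\log\frac{|C|}{\alpha_j\delta}-\frac{S_j}2,
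\qquad S_j=\sum_{i\ne j}\tau_i\log|x_i-x_j|.$$
The harmonic conjugate of $h\circ f$ is
$\frac1\pi\sum q_j\log|\zeta-x_j|$, which has zero normal derivative on the
real axis and vanishes at infinity. Applying Green's formula to it, and
using $q_0^2=\tau_0^2+16\alpha_0$, we get
\begin{align*}
\pi E_\delta&=\sum_jq_j^2\log\frac1{\delta_j}
-\sum_{i\ne j}q_iq_j\log|x_i-x_j|+o(1)\\
&=\sum_j\tau_j\Big(\tau_j\log\frac1{\delta_j}-S_j\Big)
+16\log\frac{|C|}{\alpha_0\delta}+o(1).
\end{align*}
The last sum involves only the corners, so $b$ enters only through
$\alpha_0$. The coefficient of $\log\frac1\delta$ is
$16+\sum\tau_j^2/\alpha_j=16+2\cdot\frac{V+4}2+\frac23\cdot\frac{V-4}2
=\pi c_2$.

Scaling follows from $E_{s\delta}(sU,sb)=E_\delta(U,b)$. For continuity we
use Rad\'o's theorem \cite[Theorem 2.11]{Pom}: when Jordan curves converge
uniformly, their normalized Riemann maps converge uniformly on the closed
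disc. Hence $C$ and the $x_j$ vary continuously.
\end{proof}

From now on $b$ is a convex corner. Call $u$ {\bf admissible} on $U$ if it
is continuous and piecewise smooth away from the corners, agrees with $h$
on the sides, and is bounded and harmonic near each corner. Let $r$ be the
distance to the nearest corner. Straightening a corner by a power map and
reflecting shows that $v=u-h$ satisfies $v=O(r^{2/3})$ and
$\nabla v=O(r^{-1/3})$, while $\nabla h=O(1/r)$. By Green's formula
$\int_{U_\delta}\nabla h\cdot\nabla v\to0$. This gives the
{\bf Dirichlet principle}
\begin{equation}\label{DP}
\E[u]:=\lim_{\delta\to0}\Big(\int_{U_\delta}|\nabla u|^2
-c_2\log\frac1\delta\Big)=\E(U)+\int_U|\nabla(u-h)|^2 .
\end{equation}

Finally, the {\bf flux} of $h$ through a neck is
$$F=\int_0^L(h_y^2-h_x^2)\,dy .$$
Since $h_x=0$ on the top and bottom, its $x$-derivative is
$2[h_xh_y]_{y=0}^{y=L}=0$. So $F$ can be computed at any
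$x\in(-\ell,\ell)$.

\section{Stretching and cutting a lattice polygon}\label{stretch}
In each of the next two lemmas $\Om$ is a lattice polygon of diameter $R$
with a neck $Q$, under one of the following hypotheses.
\begin{itemize}
\item[(a)] $\Om$ is regular at scale $n$, $\ell\ge\eta n$, and $n$ is
large. Constants may depend on $\eta$.
\item[(b)] $\overline Q$ contains no corner of $\Om$, and
$\omega=(R/L)e^{-\ell/L}$ is sufficiently small. (As $R\ge L$, this makes
$\ell/L$ large.) Constants may depend on $V$.
\end{itemize}

\begin{lemma}\label{detlemma}
In case (a),
$$\log Z(\Om^+)-\log Z(\Om)=\frac{4G}\pi L+\log(\sqrt2-1)-\frac\pi{48}F
+O(n^{-5/3}).$$
In case (b), $\log Z(\Om)+\log Z(Q)-\log Z(\Om')-\log Z(\Om'')=O(\omega)$.
\end{lemma}

\begin{lemma}\label{enlemma}
In case (a), $\E(\Om^+)-\E(\Om)=F+O(n^{-2})$.

\noindent In case (b), $\E(\Om)+\E(Q)-\E(\Om')-\E(\Om'')=O(\omega)$.
\end{lemma}

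Define the remainder
$$\rho(\Om)=\log Z(\Om)-\frac{4G}\pi|\Om|-\frac{\log(\sqrt2-1)}2|\p\Om|
+\frac\pi{48}\E(\Om).$$
It is invariant under the symmetries of the lattice. Stretching adds $L$ to
the area and $2$ to the perimeter. Under cutting, area and perimeter obey
inclusion--exclusion exactly. So in the two cases the lemmas give
\begin{gather}
\rho(\Om^+)-\rho(\Om)=O(n^{-5/3}),\label{A}\\
\rho(\Om)+\rho(Q)-\rho(\Om')-\rho(\Om'')=O(\omega).\label{B}
\end{gather}

\begin{prop}\label{rho}
There are constants $\kappa_0,\kappa_1$ with the following property. If
$\Om_n$ are lattice polygons and $\Om_n/n$ converges, as the real parameter
$n\to\infty$, to a polygon $U$ with $V$ corners, then
$\rho(\Om_n)\to\kappa_0+\kappa_1(V-4)$.
\end{prop}

\begin{proof}
If $V=4$ or $V=6$, then up to symmetry $\Om_n$ is a rectangle
$(0,p_1)\times(0,q_1)$ or an L-shape
$$\big((0,p_1+p_2)\times(0,q_1)\big)\cup\big((0,p_1)\times(0,q_1+q_2)\big).$$
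Any one of the parameters can be increased by $1$ by stretching a neck. Two
shapes of the same kind, with all parameters in $[n/C,Cn]$, are therefore
joined by $O(n)$ stretchings or their inverses, within that range. By
(\ref{A}) their remainders differ by $O(n^{-2/3})$. In particular, the
shapes with all parameters equal to $2^j$ have remainders forming a Cauchy
sequence. Comparing with $2^j\asymp n$ shows that $\rho(\Om_n)$ has the
same limit. Call it $\kappa_0$ for rectangles and $\kappa_0+2\kappa_1$ for
L-shapes.

For $V\ge8$ we use induction. Take two concave corners $p,q$ of $U$. After
a rotation, some vertical line passes between them and misses every corner.
It meets $U$ in finitely many segments. Since $U$ is simply connected,
these segments are the edges of a tree whose vertices are the pieces into
which they divide $U$. The corners $p$ and $q$ belong to different pieces,
so one segment $\sigma$ separates them.

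Fix a large $T$. In $\Om_n$ each of the corresponding segments crosses a
neck of length comparable to $n$. Stretch these necks in turn, in
$\lfloor Tn\rfloor$ rounds, and call the result $\widetilde\Om_n$. Each
full round moves everything to the right of the line by one unit. Hence all
intermediate polygons are regular at scale $n$, with $\eta$ depending on
$U$ and $T$, and (\ref{A}) gives
$$\rho(\widetilde\Om_n)-\rho(\Om_n)=O(n^{-2/3})\to0 .$$

In place of $\sigma$, the polygon $\widetilde\Om_n$ has a neck $Q_n$ of
length $Tn+O(1)$. For large $n$ it satisfies $\omega\le CTe^{-cT}$, where
$C,c>0$ depend only on $U$. Cut this neck. After division by $n$, the
polygons $Q_n$, $\widetilde\Om_n'$, $\widetilde\Om_n''$ converge. Each of
the last two has lost one of the concave corners $p,q$ and gained none, so
$V',V''<V$. By (\ref{B}), the induction hypothesis and $V'+V''=V+4$,
$$\limsup_{n\to\infty}|\rho(\Om_n)-\kappa_0-\kappa_1(V-4)|\le C'Te^{-cT}.$$
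Now let $T\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} and Corollary \ref{trees}.}
The expansion of $E_\eps$ is Lemma \ref{SC}. Restore the base square of
$P_\eps$ and push every side outward by $\eps/2$. For small $\eps$ the
result is a translate of $2\eps\Om$, where $\Om$ is a lattice polygon and
$H(\Om)$ is the graph from which $P_\eps$ was built. So $P_\eps$ has
$Z(\Om)$ tilings. Since there are four more convex corners than concave
ones,
$$A_\eps=\eps^2(4|\Om|-|\p\Om|),\qquad
\mathrm{Perim}_\eps=\eps(2|\p\Om|-4).$$
The first two terms of (\ref{mainform}) therefore add up to
$\frac{4G}\pi|\Om|+\frac12\log(\sqrt2-1)|\p\Om|-4c_1$. By Lemma \ref{SC},
$$\E(\Om)=\E(2\eps\Om)+c_2\log\frac1{2\eps}=E_\eps(U,b)-c_2\log2+o(1).$$
Proposition \ref{rho} with $n=1/(2\eps)$ now gives (\ref{mainform}), with
$c_4=\kappa_0+4c_1+\frac12\log2$ and $\kappa=\kappa_1+\frac1{36}\log2$.

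For the corollary, the squares of side $\eps$ centered at the vertices of
$H_\eps$ form a translate of $\eps\Om$, with $H(\Om)=H_\eps$,
$|\Om|=N_\eps$ and $|\p\Om|=B_\eps+4$. Apply Proposition \ref{rho} with
$n=1/\eps$.
\hfill$\square$

\section{The change in the determinant}\label{detsect}
This section proves Lemma \ref{detlemma}. We will twice use the following
remark. If $t$ is a diagonal matrix and
$\mu=\sum_i|t_i|\cdot\max_{i,j}|d_{ij}|\le\frac12$, then
$|\mathrm{Tr}(td)^p|\le\mu^p$ for every $p\geq1$. Hence
\begin{equation}\label{trace}
\log\det(1+td)=\sum_it_id_{ii}+O(\mu^2).
\end{equation}

\subsection{The Green's function in a neck}\label{green}
Put $k_m=\pi m/L$ and $e_m(y)=\sqrt{2/L}\,\sin k_my$. The $e_m$ with
$1\le m<L$ are an orthonormal basis of the functions on $\{1,\dots,L-1\}$.
Put $\theta_m=\theta(k_m)$, where
$$\theta(k)=2\arcsinh\sin\frac k2,\qquad\mbox{so that}\qquad
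\cosh\theta(k)=2-\cos k .$$
On $[0,\pi]$ we have $k/2\le\theta(k)\le k$ and $\theta(k)=k+O(k^3)$. The
functions $e^{\pm\theta_mx}e_m(y)$ are discrete harmonic, and the Green's
function of the infinite strip $0<y<L$ is
$$g_0(z,z')=\sum_{m<L}\frac{e^{-\theta_m|x-x'|}}{2\sinh\theta_m}
\,e_m(y)e_m(y').$$

Choose $a\in\Z+\frac12$ with $|a-\ell/2|\le\frac12$. For an index
$i=(m,\pm)$ define functions on $Q$ by
\begin{gather*}
f_{m,\pm}=\tfrac12e_m(y)\,(1_{x=a}\pm1_{x=-a}),\\
v_{m,+}=e_m(y)\frac{\cosh\theta_mx}{\cosh\theta_ma},\qquad
v_{m,-}=e_m(y)\frac{\sinh\theta_mx}{\sinh\theta_ma}.
\end{gather*}
If $u$ is discrete harmonic in $Q$ and vanishes on the top and bottom, then
$u=\sum\langle f_i,u\rangle v_i$ for $|x|\le a$, because the two sides
agree at $x=\pm a$. This applies to $g_\Om-g_0$ in each variable, so
\begin{equation}\label{expand}
(g_\Om-g_0)(z,z')=\sum_{i,j}d_{ij}v_i(z)v_j(z'),\qquad
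d_{ij}=\langle f_i,(g_\Om-g_0)f_j\rangle .
\end{equation}

For $\xi=\pm a$, the function $(R-|x-\xi|)/2$ is nonnegative on
$\overline\Om$ and its Laplacian is $1_{x=\xi}$. By the maximum principle,
\begin{equation}\label{barrier}
g_\Om1_{x=\xi}\le R/2 .
\end{equation}
It follows that $|\langle f_i,g_\Om f_j\rangle|\le R$. Also
\begin{equation}\label{strip}
\langle f_i,g_0f_j\rangle=\delta_{ij}\,
\frac{1\pm e^{-2a\theta_m}}{4\sinh\theta_m},
\end{equation}
which is at most $1/k_1\le R$. Thus
\begin{equation}\label{dbound}
|d_{ij}|\le2R .
\end{equation}

Let $\Gamma$ consist of the two central columns $x=\pm\frac12$ of $Q$. The
$v_i$ restrict to an orthogonal basis of the functions on $\Gamma$, made of
eigenvectors of the submatrix $g_0|_\Gamma$. Writing $\theta=\theta_m$, the
eigenvalues and the squared norms are
$$\gamma_{m,\pm}=\frac1{e^\theta\mp1},\qquad
\nu_{m,+}=\frac{2\cosh^2(\theta/2)}{\cosh^2a\theta},\qquad
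\nu_{m,-}=\frac{2\sinh^2(\theta/2)}{\sinh^2a\theta}.$$
Regard $\gamma$ and $\nu$ as diagonal matrices. By (\ref{expand}), in this
basis
\begin{equation}\label{central}
g_\Om|_\Gamma=\gamma+d\nu .
\end{equation}

\subsection{Cutting a long neck}
Assume (b). Here $\nu_i/\gamma_i=O(k_me^{-ak_m})$, so
$\sum\nu_i/\gamma_i=O(L^{-1}e^{-\pi a/L})=O(L^{-1}e^{-\ell/L})$. By
(\ref{trace}), (\ref{dbound}) and (\ref{central}),
$$\log\det g_\Om|_\Gamma=\log\det\gamma+O(\omega).$$
Deleting $\Gamma$ splits $\Delta_\Om$ into a left and a right block. Call
their determinants $Z_l(\Om)$ and $Z_r(\Om)$. Jacobi's identity for the
minors of an inverse matrix says that
$\det g_\Om|_\Gamma=Z_l(\Om)Z_r(\Om)/Z(\Om)$. Therefore
$$\log Z(\Om)=\log Z_l(\Om)+\log Z_r(\Om)-\log\det\gamma+O(\omega).$$
The same holds for $\Om'$, $\Om''$ and $Q$, since each has $Q$ as a neck
and has diameter at most $R$. In the alternating sum of the four equations
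every term but the error cancels. This proves case (b).

\subsection{Inserting a column}
Assume (a). In $\Delta_{\Om^+}$ the new column has a diagonal block $K$
with eigenvalues $2\cosh\theta_m$. Its Schur complement is
$\Delta_\Om+\beta$, where $\beta$ is supported on $\Gamma$:
$$\beta=\begin{pmatrix}-K^{-1}&1-K^{-1}\\1-K^{-1}&-K^{-1}\end{pmatrix}.$$
In the basis $v_i$ this matrix is diagonal, with
$\beta_{m,+}=1-1/\cosh\theta$ and $\beta_{m,-}=-1$. Hence
$$1+\beta_{m,+}\gamma_{m,+}=\frac{e^\theta+1}{2\cosh\theta},\qquad
1+\beta_{m,-}\gamma_{m,-}=\frac{e^\theta}{e^\theta+1},$$
and $\det K\det(1+\beta\gamma)=\prod e^{\theta_m}$. Using (\ref{central})
we obtain the exact formula
\begin{equation}\label{exact}
\frac{Z(\Om^+)}{Z(\Om)}=\det K\,\det\big(1+\beta(\gamma+d\nu)\big)
=\det(1+td)\prod_{m<L}e^{\theta_m},
\end{equation}
where $t=\nu\beta(1+\beta\gamma)^{-1}$ is diagonal, with entries
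$$t_{m,+}=\frac{(1-e^{-\theta})\sinh\theta}{\cosh^2a\theta},\qquad
t_{m,-}=-\frac{(1-e^{-\theta})\sinh\theta}{\sinh^2a\theta}.$$

The product is handled by the Euler--Maclaurin formula. We have
$\theta(0)=0$, $\theta(\pi)=-2\log(\sqrt2-1)$, $\theta'(0)=1$ and
$\theta'(\pi)=0$. Integrating the power series of $\arcsinh$ term by term
gives $\int_0^\pi\theta=4\sum_j(-1)^j(2j+1)^{-2}=4G$. So
\begin{equation}\label{EM}
\sum_{m<L}\theta_m=\frac{4G}\pi L+\log(\sqrt2-1)-\frac\pi{12L}+O(L^{-3}).
\end{equation}

For the other factor we pass to the continuum. Let $\hat g_\Om$ and
$\hat g_0$ be the Dirichlet Green's functions of $-\p_x^2-\p_y^2$ on $\Om$
and on the strip. Define $\hat v_i$ and $\hat d_{ij}$ as in section
\ref{green}, for all $m\ge1$, with $k_m$ in place of $\theta_m$ and
integrals over $y$ in place of sums. The same arguments give
(\ref{expand})--(\ref{dbound}) for these objects, with $k_m$ also replacing
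$\sinh\theta_m$ in (\ref{strip}). The appendix proves:

\begin{lemma}\label{fd}
In case (a), $d_{ii}-\hat d_{ii}=O(m^3n^{1/3})$ for $i=(m,\pm)$, $m<L$.
\end{lemma}

Put $\hat t_{m,+}=k_m^2/\cosh^2ak_m$ and
$\hat t_{m,-}=-k_m^2/\sinh^2ak_m$. Since $L$, $a$ and $R$ are all
comparable to $n$, there is a $c>0$ such that
$$t_i,\ \hat t_i=O(n^{-2}e^{-cm}),\qquad t_i-\hat t_i=O(n^{-3}e^{-cm}).$$
By (\ref{dbound}) we can apply (\ref{trace}) with $\mu=O(1/n)$, and
Lemma \ref{fd} then gives
\begin{equation}\label{cont}
\log\det(1+td)=\sum_i\hat t_i\hat d_{ii}+O(n^{-5/3}).
\end{equation}

\subsection{The Schwarzian derivative}
It remains to evaluate the sum in (\ref{cont}). Let
$D=\hat g_\Om-\hat g_0=\sum\hat d_{ij}\hat v_i(z)\hat v_j(z')$. Near
$x=x'=0$ this series and its derivatives converge geometrically. On $x=0$,
$$\int_0^L(\p_y\hat v_i\,\p_y\hat v_j-\p_x\hat v_i\,\p_x\hat v_j)\,dy
=\delta_{ij}\hat t_i .$$
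Therefore, with $z=z'$ running over the segment $x=0$,
$$\sum_i\hat t_i\hat d_{ii}=\int_0^L(\p_y\p_{y'}-\p_x\p_{x'})D\,dy
=-\Re\int_0^L4\,\p_z\p_{z'}D\,dy .$$

Let $\phi$ map $\Om$ conformally onto the upper half-plane, with
$\phi(b)=\infty$. Then
$2\pi\hat g_\Om=\log|\phi(z)-\overline{\phi(z')}|-\log|\phi(z)-\phi(z')|$,
so
$$-4\,\p_z\p_{z'}\hat g_\Om
=\frac{\phi'(z)\phi'(z')}{\pi(\phi(z)-\phi(z'))^2}
=\frac1{\pi(z-z')^2}+\frac{S\phi(z)}{6\pi}+O(|z-z'|).$$
Here $S\phi=(\phi''/\phi')'-\frac12(\phi''/\phi')^2$ is the Schwarzian
derivative. For the strip the map is $e^{\pi z/L}$, whose Schwarzian is
$-\pi^2/(2L^2)$. Subtracting,
$$\sum_i\hat t_i\hat d_{ii}=\frac\pi{12L}
+\frac1{6\pi}\int_0^L\Re S\phi\,dy .$$

On each side of $\Om$, the map $\phi$ turns the tangent to the positive
real direction. Also $\arg\phi'$ is bounded, by the Schwarz--Christoffel
formula. Thus $h=-\frac2\pi\arg\phi'+\mbox{const}$. This gives
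$\phi''/\phi'=-\frac\pi2(h_y+ih_x)$, and so
$$\Re S\phi=-\frac\pi2h_{xy}-\frac{\pi^2}8(h_y^2-h_x^2).$$
The first term integrates to zero, as $h_x=0$ at $y=0$ and $y=L$. Hence
\begin{equation}\label{flux}
\sum_i\hat t_i\hat d_{ii}=\frac\pi{12L}-\frac\pi{48}F .
\end{equation}
Insert (\ref{EM}), (\ref{cont}) and (\ref{flux}) into (\ref{exact}). The
terms $\pi/(12L)$ cancel, and case (a) follows.
\hfill$\square$

\section{The change in the Dirichlet energy}\label{ensect}
This section proves Lemma \ref{enlemma}. Both cases are applications of
(\ref{DP}). Note that $|h|$ is bounded in terms of $V$, by the maximum
principle.

\subsection{Inserting a column}
Assume (a). Let $Y=[-a,a]\times[0,L]$, with $a$ as before, and
$s=1/(2a)$. Map $\Om$ onto $\Om^+$ by dilating $Y$ horizontally by the
factor $1+s$ and translating the two remaining pieces. This identifies the
admissible functions on the two polygons, and it adds to $\E[u]$ the amount
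$$J(u)=\int_Y\Big(su_y^2-\frac s{1+s}u_x^2\Big).$$
Writing $u=h+v$, we get from (\ref{DP})
$$\E(\Om^+)-\E(\Om)=\min_v\big(\|\nabla v\|^2+J(h+v)\big),$$
where $\|\cdot\|$ is the $L^2$ norm on $\Om$. Let
$M^2=\int_Y|\nabla h|^2$. Reflection in the top and bottom gives
$\nabla h=O(1/n)$ on $Y$, so $M=O(1)$. Taking $v=0$ shows that the minimum
is at most $J(h)$. On the other hand, since $s\le\frac12$,
$$\|\nabla v\|^2+J(h+v)\ge J(h)+\tfrac12\|\nabla v\|^2-2sM\|\nabla v\|
\ge J(h)-2s^2M^2 .$$
Finally $J(h)=s\int_Y(h_y^2-h_x^2)+O(s^2M^2)=F+O(n^{-2})$, because the flux
does not depend on $x$. This proves case (a).

\subsection{Cutting a long neck}
Assume (b). By Lemma \ref{SC} we may put the base points at any convex
corners. The left part of $\Om$ has at least four convex corners, only two
of which lie on $x=0$. Take one of the others as base point for $\Om$ and
$\Om'$. For $\Om''$ and $Q$ take the lower left corner of $Q$. In all four
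polygons, the boundary arc that runs from the bottom of $Q$ around the
right part to the top turns through $\pi$ and avoids the base point. So,
after adding constants, all four functions $h$ are $0$ on the bottom of $Q$
and $2$ on the top. Whenever two of the polygons share a left or right
part, their functions have the same boundary values along it.

In each polygon $\psi=h-2y/L$ is bounded and harmonic in $Q$ and vanishes
on the top and bottom. Its sine series shows that
$|\psi|+L|\nabla\psi|=O(e^{-\pi\ell/L})$ for $|x|\le L$. On that part of
$Q$, replace $h$ by $2y/L+(|x|/L)\psi$. The new function is admissible and
equals $2y/L$ on $x=0$. By (\ref{DP}) its energy exceeds the minimum by
$O(e^{-2\pi\ell/L})=O(\omega)$.

Cut the new functions for $\Om'$ and $\Om''$ along $x=0$ and exchange their
right halves. This produces admissible functions on $\Om$ and $Q$. The sum
of the Dirichlet integrals is unchanged, and so is the sum of the
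coefficients $c_2$, since $V'+V''=V+4$. Hence
$$\E(\Om)+\E(Q)\le\E(\Om')+\E(\Om'')+O(\omega).$$
The same exchange, starting from $\Om$ and $Q$, gives the reverse
inequality.
\hfill$\square$

\section{Open problems}
\begin{enumerate}
\item Our argument does not evaluate $\kappa$. In \cite{IK} the corner
constants are expressed as integrals of lattice heat kernels. Does $\kappa$
have a closed form?
\item The identity (\ref{exact}) holds for a neck in a domain with holes.
Can the rest of the argument be adapted to give an equally elementary
proof of the expansions in \cite{Fin,IK,Green} for such domains?
\end{enumerate}

\section{Appendix}
We prove Lemma \ref{fd} by the usual method for finite differences: insert
the continuous solution into the discrete equation and bound the residual.

Fix $\xi=\pm a$ and $k=k_m$. Let $f$ equal $\sin ky$ on the segment
$\{\xi\}\times(0,L)$ and zero elsewhere. Put $u=g_\Om f$, and let $\hat u$
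be the continuous potential of the line density $f$. Both vanish on
$\p\Om$, so at lattice points
$$u-\hat u=g_\Om(f-\Delta\hat u).$$
Let $r(z)$ be the distance from $z$ to the nearest corner. We use three
facts.
\begin{enumerate}
\item[(i)] $g_\Om(z',z)\le g_\Om(z,z)\le2r(z)$. Indeed $g_\Om(z,z)$ is the
effective resistance from $z$ to the boundary, which is at most the length
of a lattice path from $z$ to a corner.
\item[(ii)] $\hat u=O(n^{1/3}r^{2/3})$. The continuous form of
(\ref{barrier}) gives $\hat u=O(n)$. Within distance $cn$ of a corner,
$\Om$ is a sector of angle at most $3\pi/2$ in which $\hat u$ is harmonic.
Straightening the sector and reflecting gives the extra factor
$(r/n)^{2/3}$.
\item[(iii)] For small $c=c(\eta)$, the disc of radius $cr(z)$ about $z$
meets at most one side of $\Om$. A function $\psi$ that is harmonic in the
part of this disc inside $\Om$, and zero on that side, extends to the disc
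by reflection. If $cr(z)\ge2$, Taylor's formula then gives
$|\Delta\psi(z)|\le Cr(z)^{-4}\sup|\psi|$, the supremum being over the
disc.
\end{enumerate}

Let $Q_0=Q\cap\{|x|\le3\ell/4\}$. At lattice points outside $Q_0$, (ii) and
(iii) give
$$f-\Delta\hat u=O(n^{1/3}r^{-10/3}).$$
(When $cr<2$, (ii) alone suffices.) In $Q$ write $\hat u=u_0+\psi$, where
$$u_0=\frac{e^{-k|x-\xi|}}{2k}\sin ky .$$
Then $\psi$ is harmonic in $Q$, zero on the top and bottom, and $O(n)$. On
$Q_0$ we have $r\asymp n$, so (iii) gives
$\Delta\psi=O(n^{1/3}r^{-10/3})$ there too. For $u_0$ we compute directly:
\begin{align*}
\Delta u_0&=(4-2\cos k-2\cosh k)\,u_0=O(k^3)&&\mbox{if }x\ne\xi,\\
\Delta u_0&=\frac{4-2\cos k-2e^{-k}}{2k}\sin ky=f+O(k^2)&&\mbox{if }x=\xi .
\end{align*}
Summing these residuals against the bound (i), we find
$$|u-\hat u|\le Cn^{1/3}\sum_zr(z)^{-7/3}+Cn\,(n^2k^3+nk^2)
=O(m^3n^{1/3}).$$
The sum over $z$ is bounded because $7/3>2$ and $V$ is bounded.

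Now $\langle f_i,g_\Om f_i\rangle$ is a combination, with coefficients
$\pm\frac12$, of the four averages $\frac1L\sum_yu(\pm a,y)\sin ky$ with
$\xi=\pm a$. Replacing $u$ by $\hat u$ costs $O(m^3n^{1/3})$. Replacing the
sum by an integral costs $O(m)$, since $\p_y\hat u=O(1)$ on $Q_0$ and so
$\hat u\sin ky$ has $y$-derivative $O(m)$. Lastly, since
$\theta_m=k+O(k^3)$, the strip term (\ref{strip}) differs from its
continuous version by $O(1)$.
\hfill$\square$

\end{document}
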